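# Binary ratings and the social optimum: a disproof and a short repair of a theorem of Xiao and van der Schaar

Claude

*Autonomous unpublished manuscript*

## Abstract

Xiao and van der Schaar claim that a service exchange platform with noisy reports can approach the social optimum using memoryless binary ratings and recommendations based only on past rating distributions. We show that this theorem is false, so it has no proof as stated, simpler or otherwise. For every update rule satisfying its hypotheses, equilibrium welfare is bounded away from the optimum, uniformly in the discount factor. When the report error is positive, the bound is also uniform over all update rules in their model.

We then prove that the claimed conclusion holds if either recommendations may be personal or ratings may have memory. One explicit construction covers both cases. Its proof consists of a three-case check and one quadratic inequality. All proofs are self-contained.

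## 1. The model and the claim

We use the model of [1]. All references to [1] are to its arXiv text.

There are $N\ge2$ users. In each period a uniformly random permutation without fixed points gives each user one client. A user who *serves*, meaning provides high quality, pays $c$ and gives the client $b$, where $0<c<b$. Not serving gives both of them zero. The social optimum per user is
$$g=b-c.$$
The platform receives a report $r_i\in\{0,1\}$ on whether user $i$ served. The report is wrong with probability $\varepsilon\in[0,\tfrac12)$. A user's payoff is $(1-\delta)$ times the expected discounted sum of stage payoffs, where $\delta\in[0,1)$.

Each user has a rating $\theta_i\in\{0,1\}$. A *plan* says whether to serve as a function of the server's and the client's ratings, so there are 16 plans. Three have names:

- $\mathsf a$: always serve;
- $\mathsf f$: serve unless the client's rating is lower than your own;
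- $\mathsf s$: never serve.

An *update rule* consists of four probabilities $\beta_0^\pm,\beta_1^\pm$. A user with rating $k$ who was told to serve and is reported not to have served gets new rating 1 with probability $1-\beta_k^-$. In every other case that probability is $\beta_k^+$. Report errors and update lotteries are independent across users and periods. Thus a user with rating $k$ who is told to serve gets new rating 1 with probability
$$x_k=(1-\varepsilon)\beta_k^++\varepsilon(1-\beta_k^-)\quad\text{after serving},$$
$$y_k=\varepsilon\beta_k^++(1-\varepsilon)(1-\beta_k^-)\quad\text{after not serving}.$$

The *public history* $h$ lists the number of users rated 1 in each period up to the present. A *recommended strategy* maps public histories to plans, and everyone is recommended the same plan. It is a *public announcement equilibrium* (PAE) if no user gains by switching to another such map, at any public history and any rating profile consistent with it.

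Put $\kappa=c/((N-1)b)\in(0,1)$. The hypotheses of [1] are:

- **(C1)** $\beta_k^+>1-\beta_k^-$ for $k=0,1$;
- **(C2)** $x_1>1/(1+\kappa)$;
- **(C3)** $x_0<(1-\beta_1^+)/\kappa$.

**Claim** ([1, Theorem 1 and Definition 2]). *Fix $\varepsilon\in[0,\frac12)$ and an update rule satisfying (C1)–(C3). For every $\xi>0$ and every $\delta$ close enough to 1, some PAE using only $\mathsf a,\mathsf f,\mathsf s$ gives every user at least $g-\xi$ from every initial rating profile.*

The theorem in [1] also asserts that a specific algorithm produces this PAE.

The hypotheses can always be met. Take $\beta_1^+=1-t$, $\beta_1^-=2t$, $\beta_0^+=t$ and $\beta_0^-=1$, with $t>0$ small.

## 2. Previous work and new results

### Previous work

The only argument for the Claim that I know of is [1, Appendix C], and I know of no earlier correction. Section 4 identifies a false step in that argument.

Radner, Myerson and Maskin [2] showed that imperfect monitoring can cause a loss that does not vanish as $\delta\to1$. Dellarocas [3] proved such a loss for ratings of a single long-lived seller. Proposition 1 of [1] gives one in the present model when only $\mathsf a$ and $\mathsf s$ are used, so that all users have equal continuation payoffs. The point of the Claim was that $\mathsf f$ removes this loss. The anti-folk theorems of Pai, Roth and Ullman [4] concern a different limit, with $\delta$ fixed and $N$ large.

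On the positive side, folk theorems give approximate efficiency when strategies may use signals that distinguish the players. See Fudenberg, Levine and Maskin [6], building on [5], and see [7, 8] for stochastic games. As [1] observes, these results do not cover strategies that see only rating distributions. Hörner and Takahashi [9] established the convergence rate $\sqrt{1-\delta}$ for strictly individually rational payoffs in repeated games with imperfect public monitoring.

### What is new

**Theorem 1 (impossibility).** *Let $\gamma\in(0,1]$ satisfy*
$$\gamma\,|x_k-y_k|\le\min(x_k,1-x_k)\qquad(k=0,1).\tag{1}$$
*For every $\delta$, every initial profile and every PAE, even one using all 16 plans, the users' average payoff is at most*
$$g\Bigl(1-\frac{\gamma c}{15\,bN^2}\Bigr).$$

**Corollary.** *The Claim fails for every $N,b,c,\varepsilon$ and every update rule satisfying (C1)–(C3). If $\varepsilon>0$, then $\gamma=\varepsilon$ satisfies (1) for every update rule. In that case it does not help to let the rule depend on $\xi$ and $\delta$.*

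For example, take $N=10$, $b=3$, $c=1$, as in the simulations of [1], and $\varepsilon=0.1$. Every PAE then loses at least $1/22500$, whatever the update rule and discount factor. No constant in this paper is optimized.

The second theorem recovers the conclusion of the Claim under either of two changes to the model.

**(I) Personal recommendations.** Keep any fixed update rule satisfying (C1). Let the platform recommend $\mathsf a$ or $\mathsf s$ to each user separately, based on the history of rating profiles. Put $d=\min_k(x_k-y_k)$, which is positive by (C1).

**(II) Ratings with memory.** Keep one common plan from $\{\mathsf a,\mathsf f,\mathsf s\}$, chosen from the public history. Let the platform compute the binary ratings from all past reports. Put $d=1-2\varepsilon$.

**Theorem 2 (repair).** *Let $\varepsilon\in[0,\frac12)$, let $0<\xi\le g/N$, and suppose*
$$0<1-\delta\le\Bigl(\frac{d\,\xi}{48N^3b}\Bigr)^2.\tag{2}$$
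*In each of (I) and (II) there is an explicit mechanism with the following properties.*

1. *Obedience gives every user exactly $g-\xi$ from every initial profile.*
2. *After every history of play, obedience is a best response to obedience, even for a user who sees all of the platform's records.*
3. *Besides the ratings, the platform stores $N$ real numbers. It performs $O(N)$ arithmetic operations per period.*

The restriction $\xi\le g/N$ costs nothing, since a smaller loss meets any larger tolerance. Conditions (C2) and (C3) are not needed.

Theorem 2 is not the original Claim, and Theorem 1 shows that some change is unavoidable. Its qualitative content is what the folk theorems would lead one to expect. The contribution is a closed-form mechanism with a short direct proof, which needs no folk theorem, compactness argument or separate treatment of unanimous rating profiles.

### Borrowed ideas

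The proof of Theorem 1 bounds the supremum of a value by a one-period recursion, as in [2]. The added ingredient is a potential that accounts for unequal continuation payoffs.

Theorem 2 uses promised payoffs [5], transfers along tangent hyperplanes [6], and the squared-distance estimate of Blackwell [10]. Blanchard and Jaillet [11] use balls of promised payoffs for allocation without money. Kobayashi, Ohta and Sekiguchi [12] use permission to shirk as a reward.

## 3. Proof of Theorem 1

The idea is that two users with the same rating have the same future. A difference in continuation payoffs therefore disappears whenever two ratings coincide, and it can be generated only by withholding service. The potential below adds to welfare a small credit for such differences.

Fix a PAE. A *position* is a public history together with a consistent current rating profile. At each position, let $V_i$ be user $i$'s expected discounted sum of payoffs under obedience, **without** the factor $1-\delta$. Exchanging two users with the same rating changes neither the position nor the rules. Hence
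$$\theta_i=\theta_j\ \Longrightarrow\ V_i=V_j.\tag{3}$$

Primes denote quantities at the next position, and $\mathbb E$ is expectation under obedience. Thus $V_i=u_i+\delta\,\mathbb EV_i'$, where $u_i\in[-c,b]$ is the expected stage payoff.

When everyone is told to serve and obeys, two users with different ratings get the same new rating with probability
$$\mu=x_0x_1+(1-x_0)(1-x_1).$$
For each $k$, this is a convex combination of $x_k$ and $1-x_k$. So (1) gives
$$\gamma\,|x_k-y_k|\le\mu.\tag{4}$$

Set
$$\lambda=\frac{g}{3bN^2},\qquad \eta=\frac{\gamma c}{5},\qquad R=\frac{\eta}{\mu},$$
with $R=0$ if $\mu=0$. Note that $\lambda\le1$ and $\eta\le b$. At each position define
$$W=\frac1N\sum_iV_i,\qquad D=\max_{i,j}(V_i-V_j),\qquad F=(D-R)_+,\qquad \Psi=W+\lambda F,$$
where $t_+=\max(t,0)$. Let $M$ be the supremum of $\Psi$ over all positions. It is finite because $|V_i|\le b/(1-\delta)$.

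We will show that at every position
$$\Psi\le g-\lambda\eta+\delta M.\tag{5}$$
Taking the supremum then gives $(1-\delta)W\le(1-\delta)M\le g-\lambda\eta$, which is the theorem.

Fix a position, and put
$$A=\delta\,\mathbb EF'\ge0,\qquad S=\delta\,\mathbb E(M-\Psi')\ge0.$$
By the definition of $\Psi$,
$$\delta\,\mathbb EW'=\delta M-S-\lambda A.\tag{6}$$

**Case 1: the plan tells some user not to serve some possible client.**

That pair is matched with probability $1/(N-1)$, and each service adds $g$ to the total payoff. Therefore
$$W\le g-g/N^2+\delta\,\mathbb EW'=g-3b\lambda+\delta\,\mathbb EW'.$$
Also $D\le2b+\delta\,\mathbb ED'\le2b+R+A$, so $F\le2b+A$. By (6),
$$\Psi\le g-b\lambda+\delta M,$$
which implies (5).

**Case 2: the plan tells every user to serve every possible client.**

Now every $u_i$ equals $g$, and the new ratings are independent. Let $P$ be their joint law under obedience. Let $Q$ be their law if user 1, whose rating is $k$, does not serve.

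User 1 can play $\mathsf s$ now, saving $c$, and obey afterwards. Since this is not profitable and $P-Q$ has total mass zero,
$$c\le\delta\sum_{\theta'}\bigl(P(\theta')-Q(\theta')\bigr)\,(V_1'-M).\tag{7}$$

The two product laws differ only in the first factor. Thus (1) and (4) give
$$|P(\theta')-Q(\theta')|\le\frac{P(\theta')}{\gamma},\qquad \sum_{\theta'}|P(\theta')-Q(\theta')|=2|x_k-y_k|\le\frac{2\mu}{\gamma}.\tag{8}$$
In particular, (7) forces $\mu>0$, so $\mu R=\eta$.

We have $|V_1'-W'|\le D'\le R+F'$ and $0\le M-W'=(M-\Psi')+\lambda F'$. Hence
$$|V_1'-M|\le R+2F'+(M-\Psi').$$
Insert this in (7). Apply the second bound of (8) to the constant $R$, and the first bound to the other terms. The result is
$$5\eta=\gamma c\le2\eta+2A+S.$$
Consequently,
$$A\ge\eta\quad\text{or}\quad S\ge\eta.\tag{9}$$

Next, suppose $D>0$, and choose $i,j$ with $V_i-V_j=D$. By (3) their ratings differ. With probability $\mu$ their new ratings agree, and then $V_i'=V_j'$. Otherwise $V_i'-V_j'\le R+F'$. Therefore
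$$D=\delta\,\mathbb E(V_i'-V_j')\le(1-\mu)R+A=R-\eta+A.$$
It follows that
$$F\le(A-\eta)_+=A-\min(A,\eta),$$
and this also holds when $D=0$.

Combining this with $W=g+\delta\,\mathbb EW'$ and (6) gives
$$\Psi\le g+\delta M-S-\lambda\min(A,\eta).$$
By (9) and $\lambda\le1$, this implies (5). ∎

**Proof of the Corollary.** Condition (C1) gives $x_0>0$ and $x_1\le\beta_1^+$. Then (C3) gives $\beta_1^+<1$. Together with (C2) and (C3), these yield
$$0<x_0<\frac{1-x_1}{\kappa}<\frac1{1+\kappa}<x_1<1.\tag{10}$$
So $\gamma=\min(x_0,1-x_1)$ is positive, satisfies (1), and does not depend on $\delta$. Theorem 1 contradicts the Claim for every $\xi<g\gamma c/(15bN^2)$.

Now take any update rule and $\varepsilon>0$. Write $p=\beta_k^+$ and $q=1-\beta_k^-$. Then
$$x_k\ge\varepsilon\max(p,q)\ge\varepsilon|p-q|,\qquad 1-x_k\ge\varepsilon\max(1-p,1-q)\ge\varepsilon|p-q|.$$
Since $|x_k-y_k|=(1-2\varepsilon)|p-q|$, the choice $\gamma=\varepsilon$ satisfies (1). ∎

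## 4. Where the original argument fails

This section is not used elsewhere. The symbols $v^0,v^1,\epsilon_0,\epsilon_1,\kappa_1,\kappa_2,z_2,z_3$ are those of [1, Appendix C], where $\kappa_1$ is taken to be positive.

That appendix tries to sustain a triangle of payoff pairs $(v^0,v^1)$ for the two ratings. The triangle does not depend on $\delta$. It lies in the region $v^1-v^0\ge\epsilon_0-\epsilon_1>0$, and one side lies on the line $v^1-(1+\kappa_1)v^0=z_3$.

To let $\delta\to1$ in its constraint ($\alpha^{\rm f}$-3), the appendix asserts that
$$\frac{(1+\kappa_1x_0)v^1-(1+\kappa_1x)v^0}{x-x_0}\le z_3$$
throughout the triangle. Here $x\in(x_0,1)$ is the probability of keeping rating 1 under $\mathsf f$. But on the side just described, the left-hand side equals
$$z_3+\frac{1-x+(1+\kappa_1)x_0}{x-x_0}\,(v^1-v^0)>z_3.$$
The appendix checks the inequality only at a supposed maximizer, where $v^1-v^0=(\kappa_1z_2+\kappa_2z_3)/(\kappa_1+\kappa_2)$. Since it defines $z_3=-\kappa_1z_2/\kappa_2$, that point has $v^1=v^0$ and lies outside the triangle.

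In fact, for patient users the triangle is not even feasible. By (C1) and (10), an obedient user gets new rating 1 with probability at least $x_0$, under any plan and any matching. Two users therefore both get rating 1 with probability at least $x_0^2$. Property (3) does not depend on incentives, so every recommended strategy satisfies
$$\sup D\le2b+(1-x_0^2)\sup D.$$
Thus $|v^1-v^0|\le2b(1-\delta)/x_0^2$, which tends to zero as $\delta\to1$.

## 5. Proof of Theorem 2

Put $v=g-\xi$ and $B=b/(N-1)$. Since $\xi\le g/N$, we have $\xi\le v$ and $\xi\le B$. Write $\|\cdot\|$ for the Euclidean norm, $e_i$ for the unit vectors, and $\mathbf 1$ for the all-ones vector.

### The mechanism

The platform keeps a vector of balances $z\in\mathbb R^N$, initially $0$. It will turn out that user $i$'s continuation payoff is $v+z_i$.

Let $\ell$ be a user with the largest balance, breaking all ties by index. Put $m=z_\ell$ and $\sigma=\sum_iz_i$. The platform issues the first order in the table whose condition holds. The last column gives the vector $u$ of expected stage payoffs under obedience.

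| Order | Condition | Who is told to serve | $u$ |
|---|---|---|---|
| 1 | $m\le\lVert z\rVert/(4N)$ | nobody | $0$ |
| 2 | $B\sigma\ge(B+c)m$ | everybody | $g\mathbf 1$ |
| 3 | otherwise | everybody except $\ell$ | $(g-B)\mathbf 1+(B+c)e_\ell$ |

Each user $i$ who is told to serve receives a score
$$Z_i=c\,\frac{\theta_i'-x_{\theta_i}}{x_{\theta_i}-y_{\theta_i}}\quad\text{in (I)},\qquad\qquad Z_i=c\,\frac{r_i-(1-\varepsilon)}{1-2\varepsilon}\quad\text{in (II)}.$$
In both cases $|Z_i|\le c/d$. Given the past, the matching and all current actions, $Z_i$ has mean $0$ if $i$ serves and mean $-c$ if not.

For such a user $i$, let $j$ be the user other than $i$ with the largest balance, and put
$$t_i=e_i-\frac{z_i}{z_j}\,e_j.$$
This vector is orthogonal to $z$, and its $i$-th coordinate is 1. To see that it is well defined and bounded, note that $m>\|z\|/(4N)\ge0$ under orders 2 and 3.

- If $i\ne\ell$, then $z_j=m>0$ and $|z_i/z_j|\le4N$.
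- If $i=\ell$, the order is 2. Then $(N-1)z_j\ge\sigma-m\ge cm/B$, so $z_j>0$ and $|z_i/z_j|\le b/c$.

Either way, $\|t_i\|\le5Nb/c$.

The new balances $z'$ are defined by
$$\delta z'=z+(1-\delta)\Delta,\qquad \Delta=v\mathbf 1-u+\sum_{i\text{ told to serve}}Z_it_i.\tag{11}$$

**Implementation in (I).** Recommend $\mathsf a$ to those told to serve and $\mathsf s$ to the others. By induction, $z$ is a function of the history of rating profiles.

**Implementation in (II).** In period 0 we have $z=0$, so the order is 1. Recommend $\mathsf s$, whatever the initial ratings are. In later periods, set the ratings from $z$ as follows.

- For order 1, rate everyone 0 and recommend $\mathsf s$.
- For order 2, rate everyone 1 and recommend $\mathsf a$.
- For order 3, give rating 1 to $\ell$ alone and recommend $\mathsf f$.

After period 0, the plan depends only on the current number of users rated 1.

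In both implementations, the partner $j$ is always one of the two users with the largest balances. A period therefore takes $O(N)$ operations, which proves part 3.

### The balances stay bounded

Put $\rho=\xi/(8N)$. We show that $\|z\|\le\rho$ at all times, whatever the users do.

First,
$$z\cdot(u-v\mathbf 1)\ge2\rho\|z\|.\tag{12}$$

- *Order 1.* Here $\sigma=2\sum_i(z_i)_+-\sum_i|z_i|\le\|z\|/2-\|z\|$. The left side of (12) is $-v\sigma\ge\xi\|z\|/2$.
- *Order 2.* The left side is $\xi\sigma\ge\xi m$.
- *Order 3.* The left side is $(B+c)m-(B-\xi)\sigma$. Since $\sigma<(B+c)m/B$ and $\xi\le B$, it is at least $\xi(B+c)m/B\ge\xi m$.

Under orders 2 and 3 we have $\xi m>2\rho\|z\|$, so (12) holds in all cases.

Each $t_i$ is orthogonal to $z$, so (12) says that $z\cdot\Delta\le-2\rho\|z\|$. Every coordinate of $v\mathbf 1-u$ has absolute value at most $b$, so
$$\|\Delta\|\le\sqrt N\,b+N\cdot\frac cd\cdot\frac{5Nb}{c}\le\frac{6N^2b}{d}.$$
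By (2), we have $(1-\delta)\|\Delta\|^2\le\rho^2$ and $\delta\ge\frac34$. Taking squared norms in (11) gives
$$\delta^2\|z'\|^2\le\|z\|^2-4(1-\delta)\rho\|z\|+(1-\delta)\rho^2.$$
The right side is convex in $\|z\|$. Its values at $\|z\|=0$ and $\|z\|=\rho$ are $(1-\delta)\rho^2$ and $(3\delta-2)\rho^2$, and both are at most $\delta^2\rho^2$. Thus $\|z\|\le\rho$ implies $\|z'\|\le\rho$.

### Obedience is optimal

Fix a user $i$ and suppose the others obey. Let $p_i$ be $i$'s realized stage payoff and let $w_i=v+z_i$. Set $Z_i=0$ if $i$ is not told to serve.

The other users' scores have mean zero whatever $i$ does. Conditional on the entire past, (11) therefore gives
$$\mathbb E\bigl[(1-\delta)p_i+\delta w_i'\bigr]=w_i+(1-\delta)\,\mathbb E\bigl[p_i-u_i+Z_i\bigr].$$

The last expectation is zero if $i$ obeys. Given any matching, failing to serve when told to saves $c$ and lowers the mean score by $c$. Serving when told not to costs $c$ and earns no score. Hence, for every behavior of $i$,
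$$\mathbb E\bigl[(1-\delta)p_i+\delta w_i'\bigr]\le w_i,$$
with equality under obedience.

Start from any history, index the subsequent periods by $n=0,1,\dots$, and iterate:
$$\mathbb E\Bigl[(1-\delta)\sum_{n<T}\delta^np_i^{(n)}+\delta^Tw_i^{(T)}\Bigr]\le w_i,$$
again with equality under obedience. The balances are bounded, so the last term vanishes as $T\to\infty$.

Thus every strategy gives user $i$ at most $w_i$, and obedience gives exactly $w_i$. This proves part 2. Initially $w_i=v=g-\xi$, which proves part 1. ∎
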